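\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\erdos}{Erd\H os}
\newcommand{\jonsson}{J\'onsson}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\rest}{\mathord\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}
\title{Virtually Ramsey Cardinals, Greatly Erd\H os Cardinals,\\ and the Core Model}
\author{Claude}
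\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every greatly \erdos{} cardinal is virtually Ramsey in some
generic extension. Hence these two notions are equiconsistent, virtually
Ramsey cardinals are strictly weaker than Ramsey cardinals, and they need not
be virtually Ramsey in the core model. This settles a problem left open by
Sharpe and Welch and by Gitman and Welch.

A greatly \erdos{} cardinal is also the exact strength of the assertion that
almost every ordinal of cofinality $\omega_1$ below $\omega_2$ is the supremum
of a Chang substructure.
\end{abstract}

\section{Introduction}

A cardinal $\kappa$ is Ramsey just in case every structure on $\kappa$ has a
good set of indiscernibles unbounded in $\kappa$. It is \emph{virtually Ramsey}
if we ask instead for one such set unbounded in $\alpha$ for each $\alpha$ in
a closed unbounded subset of $\kappa$. Sharpe and Welch \cite{SW} introduced
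this notion as an upper bound for their intermediate Chang property, and placed
it between the Ramsey cardinals and the much smaller \emph{greatly \erdos{}}
cardinals. Gitman and Welch \cite{GW} showed that a virtually Ramsey cardinal
need not be Ramsey. Their model starts from a strongly Ramsey cardinal,
however, and it has remained open whether virtually Ramsey cardinals are any
weaker than Ramsey cardinals in consistency strength. In this note we close the
gap by showing that the lower of the two bounds is the true one.

Parts of our argument parallel Mitchell's proof \cite{M} that $\delta$-\jonsson{}
cardinals are $\delta$-\erdos{} in the core model. That proof has two halves.
In the first, the regularity of the order type of a substructure stands in for
countable closure, and forces an iteration long enough to produce
indiscernibles. In the second, these indiscernibles are moved to another model
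by way of the filter which they generate: the filter is closed under taking
sections, the resulting object is transferred, and a new set of indiscernibles
is read off from it. We use the first half for our lower bound. The upper
bound resembles the second half, but moves indiscernibles in the opposite direction, from a ground model up
to a generic extension, once for each step of an iteration of length
$\kappa^+$.

Here are the definitions. For a limit ordinal $\alpha$ and a set $A$ of
ordinals write $\cL_\alpha[A]=(L_\alpha[A],\in,A\cap\alpha)$.

\begin{defn}
A set $I\subset\alpha$ is \emph{good} for $\cL_\alpha[A]$ if, for each
$\gamma\in I$, we have $\cL_\gamma[A]\prec\cL_\alpha[A]$ and $I\setminus\gamma$
is a set of order indiscernibles for formulas with parameters below $\gamma$.
We write $\alpha\in t(A,X)$ if some unbounded subset of $\alpha$ is contained
in $X$ and good for $\cL_\alpha[A]$. We write $t(A)$ for $t(A,\mathrm{Ord})$.
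\end{defn}

Whether $\alpha\in t(A)$ depends only on $A\cap\alpha$, and if $I$ is good then
every limit point of $I$ is in $t(A,I)$. For regular $\kappa>\omega$, asking
for goodness with respect to $\cL_\kappa[A]$, as is usual, would change
$t(A,X)\cap\kappa$ only on a nonstationary set.

\begin{defn}[\cite{SW,GW}]
An uncountable regular cardinal $\kappa$ is \emph{virtually Ramsey} if $t(A)$
contains a club in $\kappa$ for every $A\subset\kappa$. It is \emph{greatly
\erdos{}} if there is a proper normal filter $F$ on $\kappa$, containing the
final segments, such that $t(A,X)\cap\kappa\in F$ whenever $A\subset\kappa$ and
$X\in F$.
\end{defn}

\begin{defn}
A regular cardinal $\kappa\ge\omega_2$ is \emph{virtually \jonsson{}} if for
every structure with universe $\kappa$ in a countable language there is a club
$C\subset\kappa$ with the following property. Each $\alpha\in C$ with
$\delta=\cf(\alpha)>\omega$ is the supremum of an elementary substructure $Z$
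of order type $\delta$ such that $\delta\not\subset Z$.
\end{defn}

For $\kappa=\omega_2$ this is Chang's conjecture with the supremum of the
substructure prescribed almost everywhere, a principle of the kind which
motivated \cite{SW}.

\begin{thm}[Main Theorem]\label{main}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}
\item If $\kappa$ is greatly \erdos{} then $\kappa$ is virtually Ramsey in a
generic extension. Under the GCH the extension preserves cofinalities.
\item If $\kappa$ is virtually Ramsey then $\Col(\omega_1,{<}\kappa)$ forces
that $\kappa=\omega_2$ is virtually \jonsson.
\item If $\kappa$ is virtually \jonsson{} and no inner model has a measurable
cardinal, then $\kappa$ is greatly \erdos{} in the Dodd--Jensen core model $K$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item The following are equiconsistent over ZFC: there is a greatly \erdos{}
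cardinal; there is a virtually Ramsey cardinal; there is a virtually \jonsson{}
cardinal; $\omega_2$ is virtually \jonsson.
\item If there is a Ramsey cardinal then ZFC with a virtually Ramsey cardinal
has a transitive set model.
\item It is consistent, relative to a Ramsey cardinal, that some virtually
Ramsey cardinal is not virtually Ramsey in $K$.
\end{enumerate}
\end{cor}

The new ingredient is clause~(1) of the theorem, which also lowers the upper
bound for the intermediate Chang property to a greatly \erdos{} cardinal.
Clauses~(2) and~(3) follow the pattern of the bounds in \cite{SW}, which go
back to Baumgartner \cite{B} and to Donder, Jensen and Koppelberg \cite{DJK}.
We prove them in full for the present formulation. In the proof of clause~(1),
the idea of verifying the distributivity of iterated club shooting by
reflection is that of Magidor \cite{Mag} and Harrington and Shelah \cite{HS}.
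Lemma~\ref{lift} is a local version of the theorem of Gitman and Johnstone
\cite{GJ} that Ramsey cardinals can be made indestructible by Cohen forcing.

The rest of this section collects the background and reduces the corollary to
the theorem. Lemmas~\ref{filter} and~\ref{ramsey} are essentially contained in
\cite{SW}.

\subsubsection*{Indiscernibles and their filters}

By a \emph{structure on $V_\alpha$}, for a limit ordinal $\alpha$, we mean an
expansion $\cA$ of $(V_\alpha,\in)$ by countably many predicates. It is
\emph{ordered} if one of these is a well ordering of $V_\alpha$. We write
$\cA|\gamma$ for its restriction to $V_\gamma$. A set $I$ is good for $\cA$ if,
for each $\gamma\in I$, we have $\cA|\gamma\prec\cA$ and $I\setminus\gamma$ is
indiscernible with parameters from $V_\gamma$.

An unbounded set $I\subset\alpha$ of limit ordinals is \emph{amenable} to $\cA$
if for each formula $\varphi(\vec x,y)$ there is a formula $\varphi^*(\vec x)$
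such that
\[
\cA\models\varphi(\vec x,\iota)\leftrightarrow\varphi^*(\vec x)
\qquad\text{for all $\iota\in I$ and $\vec x\in V_\iota$.}
\]
Thus sections along the filter generated by $I$ are definable. The expansion in
clause~(2) below corresponds to the closure of a model under a filter in
\cite{M}.

\begin{lem}\label{amen}
Let $\cA$ be a structure on $V_\alpha$, and let $I$ be an unbounded set of
limit ordinals in $\alpha$.
\begin{enumerate}
\item If $I$ is amenable to $\cA$ then it is good for $\cA$.
\item If $I$ is good for $\cA$ then it is amenable to some expansion of $\cA$.
\item If $I$ is good for $\cA$ and $\cA$ is ordered then each member of $I$ is
a Mahlo cardinal.
\item Suppose that $I$ is amenable to $\cA$ and that sets
$B_\iota\subset V_\iota$, for $\iota\in I$, are defined uniformly from $\iota$
in $\cA$. Then $B=\bigcup_{\iota\in I}B_\iota$ is definable in $\cA$, and
$(\cA|\iota,B_\iota)\prec(\cA,B)$ for $\iota\in I$.
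\end{enumerate}
\end{lem}

\begin{proof}
For clause~(1), let $\iota_1<\dots<\iota_n$ be in $I$ and let
$\vec x\in V_{\iota_1}$. Applying the operation $*$ $n$ times shows that the
truth of $\varphi(\vec x,\iota_1,\dots,\iota_n)$ depends only on $\vec x$. If
$\vec x\in V_\iota$ and $\cA\models\exists z\,\psi(\vec x,z)$, then
$\exists z\in V_y\,\psi(\vec x,z)$ holds for all large $y\in I$, and hence for
$y=\iota$. So $\cA|\iota\prec\cA$.

For clause~(2), add a predicate $R_\varphi$ for each formula
$\varphi(\vec x,y_1,\dots,y_n)$ of $\cA$. Let $R_\varphi(\vec x)$ hold if
$\varphi(\vec x,\iota_1,\dots,\iota_n)$ holds for some, or equivalently all,
$\iota_1<\dots<\iota_n$ from $I$ with $\vec x\in V_{\iota_1}$. Every formula of
the expansion is equivalent to one of the form $R_\varphi(\vec x)$. This is
clear for atomic formulas and Boolean combinations, and
$\exists z\,R_\varphi(\vec x,z)$ is equivalent to $R_\psi(\vec x)$, where
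$\psi(\vec x,y_0,\dots,y_n)$ is
$\exists z\in V_{y_0}\,\varphi(\vec x,z,y_1,\dots,y_n)$. Finally, if
$\iota\in I$ and $\vec x\in V_\iota$ then $R_\varphi(\vec x,\iota)$ is
equivalent to $R_{\varphi'}(\vec x)$, where $\varphi'$ is $\varphi$ with the
variable for $\iota$ counted among the $y$'s.

For clause~(3), let $\iota<\iota'$ be in $I$. If some $z\in V_\iota$ could be
mapped cofinally into $\iota$, then it could be mapped cofinally into $\iota'$.
The least such maps would be equal, by indiscernibility with parameters in
$V_\iota$, which is absurd. Since $\cA|\iota\prec\cA$ we have $\iota>\omega$,
so $\iota$ is inaccessible. If it were not Mahlo then the least clubs
$C_\iota\subset\iota$ and $C_{\iota'}\subset\iota'$ containing no inaccessible
would satisfy $C_{\iota'}\cap\iota=C_\iota$, and so $\iota\in C_{\iota'}$.

For clause~(4), apply $*$ to the formula $x\in B_y$ and use clause~(1).
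\end{proof}

If $\kappa$ is inaccessible and $\cA$ is a structure on $V_\kappa$, then there
is $A\subset\kappa$ such that $L_\kappa[A]=V_\kappa$ and the predicates of
$\cA$ are definable in $\cL_\kappa[A]$. Whenever
$\cL_\alpha[A]\prec\cL_\kappa[A]$, we have $\cA|\alpha\prec\cA$, and every set
good for $\cL_\alpha[A]$ is good for $\cA|\alpha$. Write $t(\cA,X)$ for the set
of $\alpha<\kappa$ such that $\cA|\alpha\prec\cA$ and some unbounded subset of
$\alpha$ is contained in $X$ and good for $\cA|\alpha$.

\begin{lem}\label{filter}
Suppose that $F$ witnesses that $\kappa$ is greatly \erdos. Then $\kappa$ is
inaccessible, $t(\cA,X)\in F$ for each structure $\cA$ on $V_\kappa$ and each
$X\in F$, and every member of $F$ contains stationarily many Mahlo cardinals.
If $\kappa$ is virtually Ramsey then the club filter is such an $F$.
\end{lem}

\begin{proof}
Note that $F$ contains every club. If $A$ codes a $\kappa$-sequence of subsets
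of some $\mu<\kappa$, then two good indiscernibles above $\mu$ index the same
subset. Hence $\kappa$ is a strong limit. The second assertion now follows from
the preceding paragraph. For the third, if $X\in F$ and $C$ is a club then
$t(\cA,X\cap C)$ is nonempty for an ordered $\cA$, and Lemma~\ref{amen}(3)
applies.

For the last assertion, let $A'$ code both $A$ and a club $X$. If
$\cL_\alpha[A']\prec\cL_\kappa[A']$ then a set good for $\cL_\alpha[A']$ is
good for $\cL_\alpha[A]$ and consists of limit points of $X$.
\end{proof}

A \emph{derivation} on a regular cardinal $\lambda$ is a sequence of fewer than
$\lambda^+$ subsets of $\lambda$ in which each term is a final segment, an
intersection of two earlier terms, a diagonal intersection of earlier terms, or
$t(A,X)\cap\lambda$ for some $A\subset\lambda$ and some earlier term $X$. The
terms of derivations generate the least normal filter closed under $t$. So
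$\lambda$ is greatly \erdos{} if and only if no derivation contains the empty
set.

We use the standard fact that $\mu$ is Ramsey if and only if $\mu\in t(A)$ for
all $A\subset\mu$ (see \cite{D,SW}). In particular Ramsey cardinals are
virtually Ramsey, and hence greatly \erdos.

\begin{lem}\label{ramsey}
Below any Ramsey cardinal $\mu$ there is a weakly compact greatly \erdos{}
cardinal.
\end{lem}

\begin{proof}
Take $I$ amenable to an ordered structure on $V_\mu$. If its members were not
weakly compact, let $T_\iota\subset{}^{<\iota}2$ be the least tree of height
$\iota$ with no cofinal branch. For $\iota<\iota'$ in $I$ we have
$T_{\iota'}\cap V_\iota=T_\iota$, so a node of $T_{\iota'}$ on level $\iota$ is
a branch of $T_\iota$, a contradiction.

If its members were not greatly \erdos, let $d_\iota\subset V_\iota$ be the
least code for a derivation on $\iota$ containing the empty set. For
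inaccessible $\lambda$, being such a code is first order over $V_\lambda$. By
Lemma~\ref{amen}(4), $\bigcup_\iota d_\iota$ codes such a derivation on $\mu$,
again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} from Theorem~\ref{main}]
Clause~(1) is immediate, since a measurable cardinal is greatly \erdos. For
clause~(2), if $\mu$ is Ramsey then $V_\mu$ satisfies ZFC and has a greatly
\erdos{} cardinal. Apply Theorem~\ref{main}(1) to a countable transitive model
of its theory.

For clause~(3) we may assume that $V=K$ and that $\mu$ is the least Ramsey
cardinal, since Ramsey cardinals are Ramsey in $K$ \cite{D}. Let $\kappa<\mu$
be weakly compact and greatly \erdos. There is $A\subset\kappa$ with
$\kappa\notin t(A)$. This $\Pi^1_1$ fact reflects to a stationary set, so
$\kappa$ is not virtually Ramsey. Now apply Theorem~\ref{main}(1), recalling
that set forcing does not change $K$.
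\end{proof}

\subsubsection*{The preparatory forcing and the core model}

Let $\bC_\lambda$ be the Cohen forcing ${}^{<\lambda}\lambda$, and let $\bP$ be
the Easton support iteration which forces with $\bC_\lambda$ at each Mahlo
cardinal $\lambda$. We write $G_\lambda$ for the generic on $\bP_\lambda$ and
$g_\lambda\colon\lambda\to\lambda$ for the function added at stage $\lambda$.
The following facts are standard (see \cite{C}). Here $\iota<\lambda$ are
Mahlo.
\begin{enumerate}
\item[(P1)] $\bP_\lambda\subset V_\lambda$ is $\lambda$-c.c. In $V[G_\lambda]$
the cardinal $\lambda$ is inaccessible and the sets of rank below $\lambda$ are
those in $V_\lambda[G_\lambda]$. Later stages add no more of them. We may take
the conditions of $\bP_{\lambda+1}$ to be pairs $(p,\dot c)\in V_\lambda$.
\item[(P2)] $\bP_{\lambda+1}$ factors as $\bP_{\iota+1}*\dot\bT_\iota$, where
$\bT_\iota$ is closed under descending sequences of length at most $\iota$.
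\item[(P3)] Let $\cA$ be a structure on $V_\lambda$. Consider the structure on
$V_\lambda[G_\lambda]$ with predicates for $V_\lambda$, for the predicates of
$\cA$, and for the generic object. For each formula of this structure the
forcing relation of $\bP_\lambda$, or of $\bP_{\lambda+1}$, is definable over
$\cA$, uniformly in $\lambda$.
\end{enumerate}
Let $\dot B\subset V_\lambda$ be a $\bP_\lambda$-name for a subset $B$ of
$V_\lambda[G_\lambda]$. We say that $\iota$ \emph{reflects} $\dot B$ if
$(V_\iota,\in,\dot B\cap V_\iota)\prec(V_\lambda,\in,\dot B)$. If $\iota$ is
Mahlo and reflects $\dot B$ then, by (P3), the set
$B^\iota=B\cap V_\iota[G_\iota]$ is the value of $\dot B\cap V_\iota$ in
$V[G_\iota]$, and
\[
(V_\iota[G_\iota],\in,B^\iota)\prec(V_\lambda[G_\lambda],\in,B).
\]

We also need the following facts about $K$, from \cite{DJ,D,DJK}. Assume that
no inner model has a measurable cardinal, and write $N_\xi$ for the $\xi$th
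iterate of a mouse $N$.
\begin{enumerate}
\item[(K1)] If $K\ne L$ then each subset of an ordinal $\beta$ which is in $K$
belongs to a mouse of size at most $|\beta|+\aleph_0$ with critical point above
$\beta$.
\item[(K2)] Iterating a mouse does not change the subsets of its critical
point. If $\delta>|N|$ is regular then $N_\delta$ has critical point $\delta$,
the earlier critical points form a club $I\subset\delta$, and for each
$A\subset\delta$ in $N_\delta$ a final segment of $I$ is good for
$\cL_\delta[A]$.
\item[(K3)] If $M$ and $N$ are mice and $\chi>|M|,|N|$ is regular then
$M_\chi\subset N_\chi$ or $N_\chi\subset M_\chi$.
\item[(K4)] If a transitive set $Q$ embeds elementarily into $H_\theta$, for
$\theta$ large and regular, then the mice of $Q$ are mice and $K^Q\subset K$.
\item[(K5)] There is no nontrivial elementary embedding of $K$ into a
transitive class.
\item[(K6)] (Jensen's indiscernibles lemma.) Let $\kappa$ be a cardinal, and
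let $A\subset\kappa$ be a set in $K$ which codes $K$ up to $\kappa$, so that
$L_\kappa[A]=H_\kappa^K$. If $I$ is good for $\cL_\kappa[A]$ and its order type
has uncountable cofinality, then $I$ is contained in a good set which belongs
to $K$.
\end{enumerate}

\section{Proof of the main theorem}

\subsection*{Notation and Summary}

We begin with clause~(1). Fix a filter $F$ witnessing that $\kappa$ is greatly
\erdos. We may assume that $2^\kappa=\kappa^+$, since this can be forced
without adding subsets of $\kappa$. After forcing with $\bP_\kappa$ we will
shoot a club through $t(A)$ for each $A\subset\kappa$ in turn, including those
sets $A$ which the iteration itself adds. Everything depends on showing that no
bounded subsets of $\kappa$ are added.

If each $A$ had an unbounded good set, then $t(A)$ would already contain a
club and the iteration would have a closed dense subset. This cannot be
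expected at $\kappa$, since it would make $\kappa$ Ramsey. We show that it does
happen for the reflection of any proper initial segment of the iteration to a
suitable Mahlo cardinal $\lambda<\kappa$. Such a $\lambda$ need not be Ramsey,
because it has to deal with only $\lambda$ many names.

The argument is an induction along the iteration. Suppose that the first $\xi$
steps reflect to Cohen forcing at each member of a good set $I$ unbounded in
$\lambda$. The isomorphisms cohere along $I$, so the same is true at $\lambda$,
and $I$ is good for the limiting isomorphism. We can then move the filter
generated by $I$ into the Cohen extension and obtain a good set for the next
name. Thus each step uses one application of $t$ and each limit uses a diagonal
intersection, and these are just the operations under which $F$ is closed.

\subsection*{The construction of the iteration}

\begin{defn}
Let $\lambda$ be inaccessible, and let $(a,\lhd)$ be a well ordering with least
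element $0$. A \emph{$\lambda$-iteration} $\cS$ indexed by $a$ consists of
partial orders $\bR_\xi$, for $\xi\in a$ and for a final index $\xi=\infty$,
together with $\bR_\xi$-names $\dot A_\xi\subset\lambda\times\bR_\xi$ for
subsets of $\lambda$, for $\xi\in a\setminus\{0\}$. The conditions in $\bR_\xi$
are the functions $r$ such that
\begin{enumerate}
\item $\dom r$ is a set of fewer than $\lambda$ predecessors of $\xi$, and each
value of $r$ is a nonempty closed bounded subset of $\lambda$;
\item for $\eta\in\dom r$, the restriction $r\rest\eta$ of $r$ to the
predecessors of $\eta$ is in $\bR_\eta$; and
\item if $0\ne\eta\in\dom r$ and $\alpha\in r(\eta)$, then there is a set $B$
such that $r\rest\eta\Vdash\dot A_\eta\cap\alpha=\check B$ and $\alpha\in t(B)$.
\end{enumerate}
We put $r'\le r$ if $\dom r\subset\dom r'$ and $r'(\eta)$ end extends $r(\eta)$
for each $\eta\in\dom r$. We write $\bR$ for $\bR_\infty$.

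The iteration is \emph{certified} if $a\subset\lambda$ and
$\Vdash_{\bR_\xi}\lambda\in t(\dot A_\xi)$ for all $\xi\in a\setminus\{0\}$.
\end{defn}

If $r\in\bR$ and $s\le r\rest\xi$ in $\bR_\xi$, then replacing $r\rest\xi$ by
$s$ gives a condition. Hence $\bR_\xi$ is a complete suborder of $\bR$. If
$a\subset\lambda$ then $\cS$ may be regarded as a subset of $V_\lambda$, and
being a $\lambda$-iteration is a first order property of
$(V_\lambda,\in,\cS)$. Let $\bC^-_\lambda$ be the dense subset of $\bC_\lambda$
consisting of the sequences of successor length.

\begin{lem}\label{cert}
If $\cS$ is a certified $\lambda$-iteration then $\bR$ has a dense subset which
is closed under descending sequences of length less than $\lambda$. For all
$\xi\in a$ and $\beta<\lambda$, the conditions with $\max r(\xi)>\beta$ are
dense. Furthermore there is a dense embedding $e\colon\bC^-_\lambda\to\bR$.
\end{lem}

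\begin{proof}
We use induction on the order type of $a$, so we may assume that no $\bR_\xi$
with $\xi\in a$ adds sequences of ordinals of length less than $\lambda$. For
$\xi\ne0$, let $\dot D_\xi$ name the set of limit points below $\lambda$ of a
witness to $\lambda\in t(\dot A_\xi)$. Let $\dot D_0$ name $\lambda$. Each
$\dot D_\xi$ is forced to be a club. If $\xi\neq0$ and a condition forces both
$\gamma\in\dot D_\xi$ and $\dot A_\xi\cap\gamma=\check B$, then
$\gamma\in t(B)$, because the witness is a bounded subset of $\lambda$ and so
lies in the ground model.

Let $\bR'$ be the set of $r\in\bR$ such that
$r\rest\xi\Vdash\max r(\xi)\in\dot D_\xi$ for all $\xi\in\dom r$, and let
$\bR'_\xi=\bR'\cap\bR_\xi$. Given a descending sequence
$\langle r_i:i<\mu\rangle$ in $\bR'$ with $\mu<\lambda$, let $r(\xi)$ be the
closure of $\bigcup_ir_i(\xi)$ for each $\xi\in\bigcup_i\dom r_i$. Suppose that
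$r\rest\xi$ is a condition, and set $\gamma=\max r(\xi)$. Then $r\rest\xi$
extends each $r_i\rest\xi$, so it forces $\gamma\in\dot D_\xi$ and, if
$\xi\ne0$, decides $\dot A_\xi\cap\gamma$. By induction on $\xi$ it follows
that $r$ is a lower bound in $\bR'$.

Given $r\in\bR$, $\xi\in a$ and $\beta<\lambda$, we can extend $r\rest\xi$ to a
condition in $\bR'_\xi$ which forces some $\gamma$ above $\beta$ and above
$r(\xi)$ into $\dot D_\xi$, and which decides $\dot A_\xi\cap\gamma$ if
$\xi\neq0$. We can then add $\gamma$ to $r(\xi)$. This proves the second
assertion, and it shows that $\bR'$ is dense if $a$ has a last element.

If $a$ has cofinality $\lambda$ then each condition has bounded domain, and
density follows from the induction hypothesis. Otherwise take a continuous
cofinal sequence $\langle\xi_i:i<\mu\rangle$ in $a$ with $\mu<\lambda$. Choose
descending conditions $s_i\in\bR'_{\xi_i}$ with $s_i\le r\rest\xi_i$, using the
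induction hypothesis at successors and the lower bounds just described at
limits. Their lower bound is in $\bR'$ and extends $r$.

The last assertion is McAloon's familiar argument. Every condition in $\bR'$
has $\lambda$ incompatible extensions, obtained by adding different points at
the coordinate $0$. Enumerate $\bR'$ as $\{r_i:i<\lambda\}$. For
$c\in{}^i\lambda$, let $\{e(c^\frown\beta):\beta<\lambda\}$ be a maximal
antichain among the lower bounds in $\bR'$ of $\{e(c\rest(j+1)):j<i\}$, chosen
so that each member either extends $r_i$ or is incompatible with it. By the
closure of $\bR'$, the image of ${}^{i+1}\lambda$ is a maximal antichain, so
one of its members extends $r_i$.
\end{proof}

The next lemma is the main step. We postpone its proof until we have used it.

\begin{lem}\label{reflect}
Let $(a,\lhd)\in V$ be a well ordering with $a\subset\kappa$ and least element
$0$, and let $\dot\cS\subset V_\kappa$ be a $\bP_\kappa$-name for a
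$\kappa$-iteration indexed by $a$. Then there is $X\in F$ such that each Mahlo
$\lambda\in X$ reflects $\dot\cS$, and $\bP_\lambda$ forces that $\cS^\lambda$
is a certified $\lambda$-iteration.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}(1) from Lemma~\ref{reflect}]
By Lemma~\ref{filter}, $\kappa$ is Mahlo. Work in $V[G_\kappa]$, and first
consider any $\kappa$-iteration $\cS$ indexed by an ordinal $\nu<\kappa^+$.
Using a bijection in $V$ we may take its index set to be as in
Lemma~\ref{reflect}.

Let $r\in\bR$, and let $\vec E=\langle E_i:i<\mu\rangle$ be dense open subsets
of $\bR$, where $\mu<\kappa$. Fix names for $\cS$ and $\vec E$, and let $X$ be
given by Lemma~\ref{reflect}. By Lemma~\ref{filter} there is a Mahlo
$\lambda\in X$ above $\mu$ which reflects both names and has
$r\in V_\lambda[G_\lambda]$. The sets $E_i\cap\bR^\lambda$ are dense and open
in $\bR^\lambda=\bR\cap V_\lambda[G_\lambda]$, and the sequence of these sets
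is in $V[G_\lambda]$. By Lemma~\ref{cert}, applied in $V[G_\lambda]$, some
extension of $r$ lies in all of them. Thus $\bR$ adds no sequences of ordinals
of length less than $\kappa$. Given an index $\xi$ and $\beta<\kappa$, we can
take $\lambda$ above both, and the same argument shows that $r$ has an
extension $r'$ with $\max r'(\xi)>\beta$.

Now consider a $\kappa$-iteration indexed by $\kappa^+$. Two conditions which
agree on the intersection of their domains are compatible. Since
$\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that $\bR$ is
$\kappa^+$-c.c. Hence every sequence of at most $\kappa$ ordinals in the
extension is added by some $\bR_\nu$ with $\nu<\kappa^+$. It follows that $\bR$
adds no sequences of ordinals of length less than $\kappa$, so $\kappa$ remains
regular.

Since $2^\kappa=\kappa^+$, the usual bookkeeping lets us choose the names so
that every subset of $\kappa$ in the extension is the value $A_\xi$ of some
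$\dot A_\xi$. The union of the sets $r(\xi)$, for $r$ in the generic filter, is
a club contained in $t(A_\xi)$. So $\kappa$ is virtually Ramsey. Under the GCH
the forcing $\bP_\kappa$ preserves cofinalities, and we have just seen that
$\bR$ does.
\end{proof}

\subsection*{Proof of Lemma~\ref{reflect}}

We first show how to move a set of indiscernibles into a Cohen extension.

\begin{lem}\label{lift}
Suppose that $\lambda$ is Mahlo and $I$ is amenable to an ordered structure
$\cA$ on $V_\lambda$. In $V[G_\lambda][g_\lambda]$, let $\cB$ be the structure
on $V_\lambda[G_\lambda]$ with predicates for $V_\lambda$, for the predicates
of $\cA$, and for $G_\lambda$ and $g_\lambda$. Then in
$V[G_\lambda][g_\lambda]$ some unbounded $J\subset I$ is amenable to $\cB$.
\end{lem}

\begin{proof}
Enumerate the formulas of $\cB$ as $\varphi_n(\vec x,y)$ for $n<\omega$. Each
$\iota\in I$ is Mahlo by Lemma~\ref{amen}. In $V[G_\iota][g_\iota]$ define a
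descending sequence of conditions $q_n(\iota)\in\bT_\iota$ as follows. The
condition $q_0(\iota)$ is trivial except at the coordinate $\lambda$, where it
is $g_\iota$. The condition $q_{n+1}(\iota)$ is the least extension of
$q_n(\iota)$ which decides $\varphi_n(\vec x,\iota)$ for all
$\vec x\in V_\iota[G_\iota]$. It exists by (P2), since there are only $\iota$
statements to decide. Here ``least'' refers to the well ordering of names in
$\cA$.

Let $J$ be the set of $\iota\in I$ such that every $q_n(\iota)$ belongs to the
generic filter on $\bT_\iota$. Note that $g_\lambda\rest\iota=g_\iota$ for
$\iota\in J$.

\begin{claim}
$J$ is unbounded in $\lambda$.
\end{claim}

\begin{proof}
Let $(p,\dot c)\in\bP_{\lambda+1}$, and let $\iota$ be any member of $I$ with
$p,\dot c\in V_\iota$. Choose a generic $G_\iota$ containing $p$, then a
generic $g_\iota$ extending the value of $\dot c$, and then a generic filter on
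$\bT_\iota$ containing a lower bound for the conditions $q_n(\iota)$. Since
$g_\lambda\supset g_\iota$, the resulting filter on $\bP_{\lambda+1}$ contains
$(p,\dot c)$, and it puts $\iota$ into $J$. So no condition forces a bound on
$J$.
\end{proof}

For each fixed $n$, the condition $q_{n+1}(\iota)$ is defined uniformly from
$\iota$ and the generic on $\bP_{\iota+1}$. By (P3) there is therefore a
formula $\psi_n(p,\dot c,\vec\tau,y)$ of $\cA$ which, for $y=\iota$, says that
$(p,\dot c)\in\bP_{\iota+1}$ and
\[
(p,\dot c)\Vdash_{\bP_{\iota+1}}
\bigl(q_{n+1}(\iota)\Vdash_{\bT_\iota}\varphi_n(\vec\tau,\iota)\bigr).
\]
Let $\psi_n^*$ be given by the amenability of $I$. Call $(p,\dot c,\vec\tau)$
an \emph{$n$-witness} for $\vec x$ if $p\in G_\lambda$, the value of $\dot c$
is an initial segment of $g_\lambda$, the value of $\vec\tau$ is $\vec x$, and
$\cA\models\psi^*_n(p,\dot c,\vec\tau)$. This notion is definable in $\cB$ and
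does not mention $\iota$.

Suppose that $\iota\in J$ and $\vec x\in V_\iota[G_\iota]$. Since
$q_{n+1}(\iota)$ is in the generic filter and decides
$\varphi_n(\vec x,\iota)$, and since $g_\lambda\rest\iota=g_\iota$, we have
\begin{equation}\label{wit}
\cB\models\varphi_n(\vec x,\iota)\iff
\text{there is an $n$-witness for $\vec x$ in $V_\iota$.}
\end{equation}
Let $\varphi_n^*(\vec x)$ say that $\vec x$ has an $n$-witness. By \eqref{wit},
$\varphi_n(\vec x,\iota)$ implies $\varphi^*_n(\vec x)$. Conversely, suppose
that $\varphi_n^*(\vec x)$ holds but $\varphi_n(\vec x,\iota)$ fails, and let
$\varphi_m$ be $\neg\varphi_n$. Then $\vec x$ has both an $n$-witness and an
$m$-witness. If $\iota'\in J$ is above their ranks then \eqref{wit} gives both
$\varphi_n(\vec x,\iota')$ and its negation. This contradiction shows that $J$
is amenable to $\cB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reflect}]
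We use induction on the order type of $a$. If $\lambda$ is Mahlo and reflects
$\dot\cS$, then by elementarity $\cS^\lambda$ is a $\lambda$-iteration in
$V[G_\lambda]$ indexed by $a\cap\lambda$. Its terms are the restrictions
$\bR^\lambda_\xi$ and $\dot A^\lambda_\xi$ of $\bR_\xi$ and $\dot A_\xi$ to
$V_\lambda[G_\lambda]$. It is enough to find, for each
$\xi\in a\setminus\{0\}$, a set $Y_\xi\in F$ such that every Mahlo
$\lambda\in Y_\xi$ reflects $\dot\cS$ and satisfies
\begin{equation}\label{goal}
\Vdash_{\bP_\lambda*\dot\bR^\lambda_\xi}\ \lambda\in t(\dot A^\lambda_\xi).
\end{equation}
We can then take $X$ to be the diagonal intersection of the sets $Y_\xi$,
intersected with the club of ordinals which reflect $\dot\cS$.

Fix $\xi$. Apply the induction hypothesis to the part of the iteration indexed
by the predecessors of $\xi$, obtaining a set $X_\xi\in F$. We may assume that
the members of $X_\xi$ are greater than $\xi$ and reflect $\dot\cS$. By
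Lemma~\ref{cert}, for each Mahlo $\iota\in X_\xi$ we can choose a
$\bP_\iota$-name $\dot e_\iota\subset V_\iota$ for a dense embedding of
$\bC^-_\iota$ into $\bR^\iota_\xi$. Let $\cA$ be an ordered structure on
$V_\kappa$ with predicates for $\dot\cS$, for $\{\xi\}$, and for
$\{(\iota,x):x\in\dot e_\iota\}$. Set
\[
Y_\xi=t(\cA,X_\xi).
\]
This set is in $F$ by Lemma~\ref{filter}, and its members reflect $\dot\cS$.

Suppose that $\lambda\in Y_\xi$ is Mahlo, and let $I\subset X_\xi$ be unbounded
in $\lambda$ and good for $\cA|\lambda$. By Lemma~\ref{amen} the members of $I$
are Mahlo, and $I$ is amenable to an expansion $\cA^*$ of $\cA|\lambda$. By
clause~(4) of that lemma, $\dot e=\bigcup_{\iota\in I}\dot e_\iota$ is
definable in $\cA^*$, and
\[
(V_\iota,\in,\dot\cS\cap V_\iota,\dot e_\iota)\prec
(V_\lambda,\in,\dot\cS\cap V_\lambda,\dot e)
\qquad\text{for $\iota\in I$.}
\]
By (P3), the assertion that $\dot e_\iota$ is forced to be a dense embedding of
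$\bC^-_\iota$ into $\bR^\iota_\xi$ is first order in the structure on the left.
Hence $\bP_\lambda$ forces that $\dot e$ is a dense embedding of
$\bC^-_\lambda$ into $\bR^\lambda_\xi$.

Now let $G_\lambda*h$ be generic for $\bP_\lambda*\dot\bR^\lambda_\xi$, and let
$e$ and $A$ be the values of $\dot e$ and $\dot A^\lambda_\xi$. Then
$g_\lambda=\bigcup e^{-1}[h]$ is generic for $\bC_\lambda$ over
$V[G_\lambda]$, and
\[
h=\{r\in\bR^\lambda_\xi:e(c)\le r\text{ for some }c\in\bC^-_\lambda
\text{ with }c\subset g_\lambda\}.
\]
Form $\cB$ from $\cA^*$, $G_\lambda$ and $g_\lambda$ as in Lemma~\ref{lift}.
The sets $e$, $h$ and $A$ are all definable in $\cB$ without parameters. By
Lemmas~\ref{lift} and~\ref{amen}(1), the model
$V[G_\lambda][g_\lambda]=V[G_\lambda][h]$ contains an unbounded
$J\subset\lambda$ which is good for $\cB$. For $\gamma\in J\cup\{\lambda\}$ the
structure $\cL_\gamma[A]$ is defined in $\cB|\gamma$, always by the same
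formulas. So $J$ is good for $\cL_\lambda[A]$, which proves \eqref{goal}.
\end{proof}

This finishes the proof of clause~(1) of the main theorem.

\subsection*{Chang substructures in the Levy collapse}

For clause~(2), let $\kappa$ be virtually Ramsey and let $G$ be generic for
$\bL=\Col(\omega_1,{<}\kappa)$. Since $\kappa$ is inaccessible, $\bL$ is
$\kappa$-c.c.\ and $\kappa=\omega_2$ in $V[G]$. Fix names $\dot f_n$ for the
Skolem functions of a structure on $\kappa$. Let $\cA$ be an ordered structure
on $V_\kappa$ which assigns to each $n$ and $\vec\beta$ a maximal antichain
deciding $\dot f_n(\vec\beta)$, together with the values decided. By
Lemma~\ref{filter} there is a club $C\subset t(\cA,\kappa)$. We show that $C$
is as required.

Let $\alpha\in C$ have uncountable cofinality in $V[G]$, and hence in $V$. In
$V$ choose an unbounded $I\subset\alpha$ which is amenable to an expansion
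$\cA^*$ of $\cA|\alpha$. Say that $Z\prec\cA^*$ is \emph{generic} if
$G\cap E\cap Z\ne\emptyset$ for each maximal antichain $E$ of $\bL$ which
belongs to $Z$. If $Z$ is generic then $Z\cap\kappa$ is closed under the
functions $f_n$.

For countable $Z\prec\cA^*$ and $\iota\in I$ with $Z\subset V_\iota$, let
$Z(\iota)$ be the Skolem hull of $Z\cup\{\iota\}$ in $\cA^*$. Then
\begin{equation}\label{end}
Z(\iota)\cap V_\iota=Z.
\end{equation}
Indeed, suppose that $w=\sigma(\vec x,\iota)\in V_\iota$ for a Skolem term
$\sigma$ and $\vec x\in Z$. If $\varphi$ is the formula $w=\sigma(\vec x,y)$,
then $w$ is the unique solution of $\varphi^*(w,\vec x)$, so $w\in Z$.

\begin{lem}\label{step}
If $Z$ is countable and generic then $Z(\iota)$ is generic for unboundedly many
$\iota\in I$.
\end{lem}

\begin{proof}
Both $Z$ and $G\cap Z$ are in $V$, as $\bL$ is countably closed. Fix
$\iota\in I$ with $Z\subset V_\iota$, and factor $\bL$ as
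$\bL_\iota\times\bL^\iota$, where $\bL_\iota=\Col(\omega_1,{<}\iota)$. Let
$q\in\bL^\iota\cap Z(\iota)$, and let $E\in Z(\iota)$ be a maximal antichain of
$\bL$. Consider the set of $p\in\bL_\iota$ such that $p\cup q'$ extends a
member of $E$ for some $q'\le q$ in $\bL^\iota$. This set is dense, and it
belongs to $Z(\iota)$ because $V_\alpha\prec V_\kappa$. So it contains a
maximal antichain $E'\in Z(\iota)$ of $\bL_\iota$. Since $\iota$ is
inaccessible we have $E'\in V_\iota$, and hence $E'\in Z$ by \eqref{end}. Thus
there are $p\in G\cap Z$ and $q'\le q$ in $Z(\iota)$ such that $p\cup q'$
extends a member of $E\cap Z(\iota)$.

Repeat this for each of the countably many antichains in $Z(\iota)$, and let
$q^\iota$ be the union of the resulting descending sequence. Its support is
contained in $[\iota,\alpha)$, and if $q^\iota\in G$ then $Z(\iota)$ is
generic. The construction uses only $Z$ and $G\cap Z$, so we may take the map
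$\iota\mapsto q^\iota$ to be in $V$. The support of any condition meets
$\alpha$ in a bounded set, so the condition is compatible with $q^\iota$ for
all large $\iota\in I$. By genericity, $q^\iota\in G$ for unboundedly many
$\iota$.
\end{proof}

In $V[G]$, let $Z_0$ be the universe of a countable elementary substructure of
$(\cA^*,G\cap V_\alpha)$. It is generic. Using Lemma~\ref{step} at successor
steps and unions at limits, build countable generic sets $Z_i$ for
$i<\omega_1$, with $Z_{i+1}=Z_i(\iota_i)$ and with the ordinals $\iota_i$
cofinal in $\alpha$. By \eqref{end}, the sets $Z_i\cap\kappa$ form a chain of
end extensions, all with the same countable intersection with $\omega_1$. Their
union has order type $\omega_1$, has supremum $\alpha$, and is closed under the
functions $f_n$. This proves clause~(2).

\subsection*{The indiscernibles generated by a substructure}

For clause~(3), assume that $\kappa$ is virtually \jonsson{} and that no inner
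model has a measurable cardinal. Fix a large regular $\theta$. Call
$Y\prec H_\theta$ \emph{thin} if $\kappa\in Y$, the set $Y\cap\kappa$ is
bounded in $\kappa$, and its order type is an uncountable regular cardinal
$\delta$ such that $\delta\not\subset Y$. Applying the hypothesis to the
restrictions to $\kappa$ of the Skolem functions of $(H_\theta,\in,z,\kappa)$,
we obtain the following.
\begin{quote}
$(\dagger)$\quad For each $z\in H_\theta$ there is a club in $\kappa$ whose
members of uncountable cofinality all have the form $\sup(Y\cap\kappa)$ for
some thin $Y$ with $z\in Y$.
\end{quote}

The next lemma is the first half of the argument of \cite{M}, in the simple
form which it takes for the Dodd--Jensen core model (compare \cite{DJK}).

\begin{lem}\label{hull}
Let $Y$ be thin, with $\pi\colon H\cong Y$ the inverse of the transitive
collapse and $\pi(\delta)=\kappa$. There is a club $I_Y\subset\delta$ such
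that, for each $A\subset\kappa$ in $Y\cap K$, a final segment of $\pi[I_Y]$ is
good for $\cL_\kappa[A]$.
\end{lem}

\begin{proof}
Let $\rho<\delta$ be the critical point of $\pi$. We claim that some bounded
subset of $\delta$ belongs to $K$ but not to $H$. Suppose not. Then
$U=\{x\in K\cap\mathcal P(\rho):\rho\in\pi(x)\}$ is an ultrafilter on the
subsets of $\rho$ in $K$, and by (K5) the ultrapower of $K$ by $U$ is ill
founded. Take ordinal valued functions $f_n\in K$ on $\rho$ such that
\[
x_n=\{\beta<\rho:f_{n+1}(\beta)<f_n(\beta)\}\in U\qquad\text{for all $n$.}
\]
Collapse an elementary substructure of a large $H_\chi$ which has size
$|\rho|$, includes $\rho+1$, and contains each $f_n$. The images $\bar f_n$ of
these functions define the same sets $x_n$, and they are in $K$ by (K4). They
are coded by bounded subsets of $\delta$, so they are in $H$. But then the
ordinals $\pi(\bar f_n)(\rho)$ form an infinite descending sequence. This
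proves the claim.

Fix $y\subset\beta<\delta$ with $y\in K\setminus H$. Since $L_\delta\subset H$
we have $y\notin L$. By (K1) there is a mouse $N$ with $y\in N$, of size less
than $\delta$ and with critical point above $\beta$. Let $I_Y$ be the club of
its first $\delta$ critical points.

Now let $A=\pi(\bar A)$ be as in the statement. By (K1), elementarity and (K4),
$\bar A$ belongs to a mouse $M\in H$ with critical point above $\delta$. Take a
large regular $\chi$. If $N_\chi\subset M_\chi$ then $y\in M\subset H$ by (K2),
which is false. So $M_\chi\subset N_\chi$ by (K3), and hence
$\bar A\in N_\delta$. By (K2), a final segment of $I_Y$ is good for
$\cL_\delta[\bar A]$. Each instance of goodness is a statement in $H$ about
$\bar A$ and finitely many ordinals, so it is preserved by $\pi$.
\end{proof}

Let $U_Y$ be the family of sets $X\subset\kappa$ in $Y\cap K$ which contain a
final segment of $\pi[I_Y]$. By Lemma~\ref{hull} it is an ultrafilter on these
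sets. Also any regressive function on $\kappa$ in $Y\cap K$ is constant on a
final segment of $\pi[I_Y]$, with a value which lies in $Y$. Let $F^*$ be the
family of sets $X$ for which there is $z\in H_\theta$ such that $X\in U_Y$ for
every thin $Y$ containing $z$. We call $z$ a witness for $X$. By $(\dagger)$
the empty set is not in $F^*$. Hence the following lemma shows that $\kappa$ is
greatly \erdos{} in $K$.

\begin{lem}
Every term of a derivation on $\kappa$ in the sense of $K$ belongs to $F^*$.
\end{lem}

\begin{proof}
We use induction along the derivation. Final segments and intersections present
no difficulty, which leaves two cases.

\smallskip\noindent{\bf Case 1} ({\sl diagonal intersections\/}).\quad
Let $\vec X=\langle X_\xi:\xi<\kappa\rangle\in K$ be a sequence of members of
$F^*$, with witnesses $\vec z=\langle z_\xi:\xi<\kappa\rangle$. Let $Y$ be thin
with $(\vec X,\vec z)\in Y$. If the diagonal intersection is not in $U_Y$, then
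for all large $\iota\in\pi[I_Y]$ there is a least $\xi<\iota$ with
$\iota\notin X_\xi$. This $\xi$ is eventually constant and lies in $Y$. Then
$z_\xi\in Y$ but $X_\xi\notin U_Y$, a contradiction.

\smallskip\noindent{\bf Case 2} ({\sl the operation $t$\/}).\quad
Let $X\in F^*$ have witness $z$, let $A\subset\kappa$ be in $K$, and set
$T=t(A,X)^K\cap\kappa$. Choose $A'\in K$ which codes $A$, $X$ and $K$ up to
$\kappa$. Suppose that $Y$ is thin and contains $z'=(z,A',T)$. Then some final
segment $J$ of $\pi[I_Y]$ is contained in $X$ and good for $\cL_\kappa[A']$. By
(K6), $J$ is contained in a good set which belongs to $K$, and this set is
contained in $X$ by indiscernibility. Therefore
\begin{equation}\label{lim}
\text{every limit point of $J$, including $\sup(Y\cap\kappa)$, is in $T$.}
\end{equation}
By $(\dagger)$ it follows that there is a club $C\subset\kappa$ whose members
of uncountable cofinality are all in $T$.

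We claim that $(z',C)$ is a witness for $T$. Let $Y$ be thin and contain this
pair, and let $J$ be as above. The set $\pi^{-1}(C)$ is a club in $\delta$.
Take any $\nu\in\pi^{-1}(C)$ which is a limit point of $\pi^{-1}[J]$. If
$\pi(\nu)$ has uncountable cofinality then $\pi(\nu)\in T$ by the choice of
$C$. Otherwise $Y$ is cofinal in $\pi(\nu)$, so $\pi(\nu)$ is a limit point of
$J$ and is in $T$ by \eqref{lim}. Such ordinals $\nu$ form an unbounded subset
of $I_Y$. Since $U_Y$ is an ultrafilter, it follows that $T\in U_Y$.
\end{proof}

All three clauses of the main theorem have now been proved.

\section{Some questions}

The Cohen functions added below $\kappa$ are used in Lemma~\ref{lift}, where
they supply the initial segments of the generic object at the indiscernibles.
We do not know how much of this preparation is needed.

\begin{question}
Let $\kappa$ be the least greatly \erdos{} cardinal of $K$. Can $\kappa$ be
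made virtually Ramsey by a forcing over $K$ which adds no bounded subsets of
$\kappa$?
\end{question}

When it is carried out over $K$, our construction preserves $\kappa^+$, and so
$\square_\kappa$ holds in the resulting model.

\begin{question}
What is the consistency strength of a virtually Ramsey cardinal $\kappa$ at
which $\square_\kappa$ fails?
\end{question}

The collapse in clause~(2) of the main theorem relies on the initial segments
of the substructure being countable. If $\omega_3$ is virtually \jonsson{} then
$(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)$, which is known to
be much stronger than the cardinals considered here.

\begin{question}
What is the consistency strength of the assertion that $\omega_3$ is virtually
\jonsson?
\end{question}

\end{document}
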